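# Avalanches determine the relaxation time of each spin at the terminal point of the randomly pinned Fredrickson-Andersen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the randomly pinned Fredrickson-Andersen model on the Bethe lattice near the point where its line of glass transitions ends. We prove that the slow dynamics there is determined, spin by spin, by static avalanches. At the terminal point, the first flip time $\tau_x$ of a slow spin equals a deterministic function of the step $n_x$ at which bootstrap percolation removes it, up to a random factor of order one. The same holds for the temperature $T_x$ at which an avalanche releases the spin. Asymptotically, $\ln\tau_x\simeq\pi(8n_x/3)^{1/4}\simeq4.26\,(T_c-T_x)^{-1/6}$. The error of this prediction has the smallest order allowed by thermal noise. The proof also gives the $A_3$ scaling function of the persistence around the terminal point, without any closure assumption.

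## Introduction

Close to the glass transition, relaxation is both slow and uneven: some regions of a supercooled liquid rearrange long before others [1]. How much of this pattern is written in the initial configuration is a long-standing question. Simulations restarted many times from one configuration show that structure biases the motion [2], but that the fate of a single particle is mostly decided by thermal noise [3].

Mean-field models allow one to ask this question exactly. On the Bethe lattice, the Fredrickson-Andersen model (FA) [4] has a glass transition located by bootstrap percolation (BP), and its dynamics resembles that of mode coupling theory (MCT) [5]. Ikeda, Miyazaki and Biroli [6] studied it with a fraction of pinned spins, which produces a line of transitions ending at a terminal point. Their simulations found the $A_2$ scaling of MCT along the line and the $A_3$ scaling [7] at its end. There the decay is logarithmic, and the logarithm of the relaxation time grows as $|T-T_c|^{-1/6}$. They traced the static exponents to avalanches like those of the random field Ising model [8], and noted that this explanation does not reach time-dependent quantities.

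Later work has addressed the averaged dynamics. Perrupato and Rizzo [9] derived the MCT equation for the persistence, including the $1/\ln^2t$ decay at the terminal point and its amplitude. On numerical evidence, they neglected histories in which the blocking neighbours change more than once. Corrections have been computed for continuous transitions under a further re-equilibration assumption [10]. Rigorous work on trees has located the ergodicity threshold [11] and given power-law bounds at a continuous transition [12]. Static structures have been related to relaxation through scaling arguments [13] and, in diluted $p$-spin models, through lower bounds on single-spin times [14]. These results do not determine when a given FA spin relaxes.

In this work we prove that, at the terminal point, the avalanches do determine it. Slow spins obey

$$\ln\tau_x\simeq\pi\left(\frac{8n_x}{3}\right)^{1/4}\simeq\pi\left(\frac{4}{\ln5}\right)^{1/3}(T_c-T_x)^{-1/6},\tag{1}$$

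where $n_x$ and $T_x$ are the static quantities described in the abstract. Thus the exponent $1/6$ found in [6] for the whole system holds for each spin separately. When the power laws in (1) are replaced by exact deterministic functions, the mean error in $\ln\tau_x$ stays bounded. We first establish the averaged scaling law, which supplies the clock. We then show that the dynamics and the avalanches visit the spins in the same order, which is our main result.

## Model and phase diagram

We take the model of [6] on the infinite tree of connectivity four, which describes the random regular graph when $N\to\infty$ at fixed time. Initially each spin is up with probability $p=1/(1+e^{-1/T})$ and down with probability $q=1-p$. Each site is pinned with probability $c$. All these choices are independent.

An unpinned site has a Poisson clock of rate one. A ring is *legal* if at least two neighbours are down, and the spin is then redrawn from the equilibrium law. This is the Metropolis dynamics up to a change of time unit. As in [9], we follow the up spins, which are the ones that block their neighbours.

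We attach three numbers to a site $x$.

- $\tau_x$ is the first time at which $x$ is down. The persistence is $\phi(t)=\mathbb P(\tau_x>t)$.
- $n_x$ is the step at which BP turns $x$ down. At each step, all unpinned up spins with at least two down neighbours are turned down. We set $n_x=0$ if $x$ is initially down, and call $x$ *frozen* if $n_x=\infty$. Frozen spins never flip.
- $T_x$ is the temperature at which $x$ leaves the frozen set. To define it, keep the pinned sites fixed, draw independent uniform numbers $U_x\in[0,1]$, and let $x$ be up at temperature $T'$ if $U_x<p(T')$. On heating, the frozen set shrinks through the avalanches studied in [6].

Only $\tau_x$ depends on the clocks.

A *branch* is a subtree whose root has three children, the fourth neighbour of the root being held up. All branches are run with the same spins, clocks and draws as the full tree. As long as a site stays up, the subtrees around it evolve as independent branches.

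For the root $o$ of a branch, let $\psi(t)=\mathbb P(\tau_o>t)$ and $P_n=\mathbb P(n_o>n)$. Then $P_0=p$ and $P_{n+1}=F(P_n)$, where

$$F(u)=cp+b(3u^2-2u^3),\qquad b=p(1-c).$$

Writing $u=\frac12+g$, we have exactly

$$W(u)\equiv u-F(u)=2bg^3+rg+h,\qquad r=1-\tfrac32b,\quad h=\tfrac12(1-b)-cp.\tag{2}$$

The frozen probability $P_\infty$ is the largest root of $W$. It jumps across the transition line, which ends where $r=h=0$, that is, at $c_c=1/5$, $p=5/6$, $T_c=1/\ln5$ [6]. For $c=c_c$ one has $r=2h$ and $h\simeq(\ln5)^2(T-T_c)/12$. Then $P_\infty$ is continuous and decreasing in $T$, with

$$P_\infty(T)-\tfrac12\simeq\left[(\ln5)^2(T_c-T)/16\right]^{1/3}.\tag{3}$$

We measure the distance of a level $u$ from the singularity by

$$\varepsilon(u)=\max\left(|u-\tfrac12|,\ |r|^{1/2},\ |h|^{1/3}\right),$$

so that $|W|\le C\varepsilon^3$ and $|W'|\le C\varepsilon^2$. Throughout, $C$ denotes constants independent of time and of $\varepsilon$, and $\simeq$ means that the ratio tends to one.

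The events $\{\tau_o>t\}$, $\{n_o>n\}$ and "frozen at $T'$", with $T'\le T$, share one property. Call an event, defined by the same rule on every branch, *blocking* if it occurs in each of the following cases:

1. the root is pinned and up;
2. the root is up, and the event occurs in at least two of the three child branches.

If a blocking event has probability $u$, then $W(u)$ is the probability that it occurs for neither reason.

This also lets us pass to the full tree. Let $\hat A$ be one of our three events at a site $x$ of the full tree. Let $A_1,\dots,A_4$ be the same event in the four branches around $x$, each with probability $u$. Then $\hat A$ contains

$$A^*=\{x\text{ pinned and up}\}\cup\{x\text{ up and at least three }A_i\text{ occur}\}.$$

Suppose $\hat A$ occurs without $A^*$. Hold one neighbour up, choosing one for which $A_i$ occurs if there is any. This only makes $x$ harder to flip. The event therefore still occurs at $x$, now the root of a branch, and it does so for neither reason. Hence

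$$\mathbb P(\hat A\setminus A^*)\le4W(u),\tag{4}$$

$$\mathbb P(\hat A)=cp+b(4u^3-3u^4)+O(\varepsilon^3)=\tfrac38+g+O(\varepsilon^2).\tag{5}$$

## Persistence Function and Critical Dynamic Scaling

The function $\psi$ is a mixture of decaying exponentials and a constant, so it passes each level at most once. Define $t(u)$ by $\psi(t(u))=u$.

Fix a small $\kappa>0$, and call $u$ *regular* if $W(u')\ge\kappa\,\varepsilon(u')^3$ for all $u'\ge u$. This excludes levels that are never reached, or are reached only after passing very close to a zero of $W$. At the terminal point every $u>1/2$ is regular.

**Theorem 1.** *As $\varepsilon(u)\to0$, uniformly over regular levels,*

$$\ln t(u)\simeq Y(u)\equiv\frac{\pi}{\sqrt3}\int_u^\infty\frac{du'}{\sqrt{W(u')}}.\tag{6}$$

The proof is in the Appendix. It bounds the histories neglected in [9], and concludes by a comparison argument.

The inverse of (6) is, to leading order, $\pi^2\wp(\ln t)$, where $\wp$ is the Weierstrass function with invariants $-3r/\pi^4$ and $-3h/\pi^6$. By (5), this is the scaling function of $\phi(t)-3/8$. It has the $A_3$ form found within MCT by Götze and Sjögren [7]. At the terminal point it reduces to

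$$\phi(t)-\tfrac38\simeq\psi(t)-\tfrac12\simeq\frac{\pi^2}{\ln^2t},\tag{7}$$

in agreement with [9]. For $c=c_c$ and $T\downarrow T_c$, the time $\tau_\beta$ at which $\phi$ crosses $3/8$ satisfies

$$\ln\tau_\beta\simeq\frac\pi6\,B\!\left(\tfrac13,\tfrac16\right)\left(\frac4{\ln5}\right)^{1/3}(T-T_c)^{-1/6}\approx5.97\,(T-T_c)^{-1/6},$$

where $B$ is the beta function. This proves the divergence observed in [6] and gives its amplitude.

## Avalanches and Single-Spin Relaxation

Averages say nothing about which spins are slow. To find out, we follow two blocking events on the same branch. Joint recursions of this kind are familiar from the study of recursive tree processes [15].

**Lemma.** *Let $A$ and $B$ be blocking events, and let $J=\mathbb P(A\cap B)$. Then*

$$6bJ\;\mathbb P(A\setminus B)\,\mathbb P(B\setminus A)\le W(J).\tag{8}$$

*Proof.* Both events occur if the root is pinned and up. They also occur if the root is unpinned and up, in either of two disjoint cases. In the first, at least two child branches are in $A\cap B$. In the second, the three child branches are in $A\cap B$, $A\setminus B$ and $B\setminus A$, in some order. The child branches are independent of each other and of the initial state of the root. Hence $J\ge F(J)+6bJ\,\mathbb P(A\setminus B)\mathbb P(B\setminus A)$. ∎

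Thus opposite disagreements annihilate in pairs on their way up the tree. This loss is quadratic, and only $W$ can balance it. Near the terminal point $W$ is cubic, so disagreements must be rare.

**Theorem 2.** *Let $\varepsilon=\varepsilon(u)$ be small, and let $\psi(t)$ and $P_n$ both equal $u+O(\varepsilon^3)$. Then, on the full tree,*

$$\mathbb P\big(\{\tau_x>t\}\,\triangle\,\{n_x>n\}\big)\le C\varepsilon^{3/2},\tag{9}$$

*where $\triangle$ is the symmetric difference. The same bound holds with $\{n_x>n\}$ replaced by "$x$ is frozen at $T'$", for any $T'\le T$ with $P_\infty(T')=u+O(\varepsilon^3)$.*

*Proof.* Let $A$ and $B$ be the two events on a branch. By (8), $W(J)\ge0$, so (2) gives $J\ge\frac12-C\varepsilon$. Also $J\le u+O(\varepsilon^3)$. Hence $W(J)\le C\varepsilon^3$.

The two probabilities in (8) therefore have product $O(\varepsilon^3)$. Their difference is $\mathbb P(A)-\mathbb P(B)=O(\varepsilon^3)$, so each is $O(\varepsilon^{3/2})$.

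On the full tree, $A^*$ and $B^*$ can differ only if $A_i$ and $B_i$ differ for some neighbour. With (4), this gives $\mathbb P(\hat A\triangle\hat B)\le4\mathbb P(A\triangle B)+O(\varepsilon^3)$. ∎

Since $P_n-P_{n+1}=W(P_n)$, a matching $n$ exists for every $t$ in the critical region. A fraction of order $\varepsilon$ of all spins relaxes on the scale considered, whereas the error in (9) is of order $\varepsilon^{3/2}$. To leading order, the set of persistent spins *is* the BP cluster after $n$ steps. This holds throughout a neighbourhood of the terminal point.

We now turn this into a statement about times, at the terminal point itself. Define two deterministic clocks,

$$t_n=t(P_n),\qquad t[T']=t\big(P_\infty(T')\big).$$

The BP recursion reads $g_{n+1}=g_n-\frac43g_n^3$, so $P_n-\frac12\simeq(3/8n)^{1/2}$. Equations (3) and (7) then give

$$\ln t_n\simeq\pi\left(\frac{8n}3\right)^{1/4},\qquad\ln t[T']\simeq\pi\left(\frac4{\ln5}\right)^{1/3}(T_c-T')^{-1/6}.\tag{10}$$

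**Theorem 3.** *At $(c_c,T_c)$ there is a constant $C$ such that, for all large $n$ and all small $\Delta>0$,*

$$\mathbb E\Big[\,\big|\ln\tau_x-\ln t_{n_x}\big|\ \Big|\ n<n_x<\infty\Big]\le C,$$

$$\mathbb E\Big[\,\big|\ln\tau_x-\ln t[T_x]\big|\ \Big|\ x\text{ initially up},\ T_c-\Delta<T_x<T_c\Big]\le C.$$

*In particular, (1) holds in probability under these conditionings.*

*Proof.* Put $Z=\ln t_{n_x}$, with $Z=\infty$ for frozen spins. Let $y_0=\ln t_n$ and $G=\{y_0<Z<\infty\}$. By (5) and (7), $\mathbb P(G)\simeq\pi^2/y_0^2$.

For large $y$, the event $\{Z>y\}$ equals $\{n_x>m\}$, where $P_m\ge\psi(e^y)>P_{m+1}$. Theorem 2 applies with $\varepsilon\simeq\pi^2/y^2$ and gives

$$\mathbb P\big(\{\ln\tau_x>y\}\triangle\{Z>y\}\big)\le Cy^{-3}.\tag{11}$$

Now $|\ln\tau_x-Z|$ is the length of the set of $y$ exceeded by exactly one of $\ln\tau_x$ and $Z$. We split its expectation on $G$ into three parts.

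- The range $y>y_0$ contributes at most $Cy_0^{-2}$, by integrating (11).
- The range $0<y<y_0$ contributes only if $\ln\tau_x\le y_0<Z$. This has probability at most $Cy_0^{-3}$, so the contribution is at most $Cy_0^{-2}$.
- The range $y<0$ contributes at most $C\,\mathbb P(G)$. Indeed, $\tau_x$ is at least the first ring time of its own clock, which is independent of $G$.

Dividing by $\mathbb P(G)$ proves the first bound.

For the second, take $Z=\ln t[T_x]$ and $y_0=\ln t[T_c-\Delta]$. Up to a null set, $\{Z>y\}$ is the event "frozen at $T'$" with $P_\infty(T')=\psi(e^y)$, so (11) holds again. Requiring $x$ to be initially up changes $\mathbb P(G)$ by only $O(\Delta)=O(y_0^{-6})$. The rest of the argument is unchanged. ∎

Among the spins with $n<n_x<\infty$, the values of $\ln\tau_x$ spread over a range of order $n^{1/4}$. Theorem 3 locates each of them to within order one.

## Thermal Fluctuations

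We finally show that no other static quantity can do better in order of magnitude. Let $f$ be the probability that $\tau_x>t$, given the initial configuration and the pinned sites. By reversibility and the Markov property, $\mathbb E f^2$ is the probability that $x$ stays up on $[-t,t]$, namely $\phi(2t)$. Any event $B$ determined without using the dynamical noise therefore satisfies

$$\mathbb P\big(\{\tau_x>t\}\triangle B\big)\ge\mathbb E\min(f,1-f)\ge\mathbb E f(1-f)=\phi(t)-\phi(2t).\tag{12}$$

At the terminal point, (7) shows that the average of the right-hand side over $\ln t\in[y,2y]$ is asymptotic to $\frac34\pi^2\ln2\;y^{-3}$. This is the order of (11). Hence the exponent $3/2$ in Theorem 2 cannot be improved, whatever predictor is used.

Equation (12) also separates the two singularities. At an $A_2$ point the excess of $\phi$ over its plateau is found to decay as $t^{-a}$ [6,9]. Given this law, every static predictor misclassifies a number of spins that is at least a fraction $1-2^{-a}$ of that excess. Asymptotically exact prediction is thus a property of the higher-order singularity.

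## Summary and discussion

We have shown that the avalanches of the randomly pinned FA model determine its dynamics near the terminal point. The spins relax in the order in which BP removes them. At the terminal point this is also the order in which heating releases them, and each relaxation time is fixed up to a factor of order one. The only role left to the dynamics is to set the common clock (6), which we have also derived. This extends the avalanche picture of [6] from long-time limits to finite times, and from averages to individual spins.

Our proofs concern initially up spins, connectivity four and facilitation two, with $N\to\infty$ taken first. The bounds are one-site estimates and do not control the dynamical susceptibility, which sums correlations over all distances. Proving its scaling remains open. Corrections to (7) decay only logarithmically [7,9], so a numerical test should use Theorem 2 or the measured clock $t_n$ rather than the asymptotic form (1). It would be interesting to learn whether pinned liquids in finite dimensions show a similar rise in single-particle predictability.

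## Appendix

Here we prove Theorem 1. The parameters are always close to the terminal point.

### A. An oriented model and one-switch histories

In the oriented model [11], a ring at a site of a branch is legal only if at least two of its *children* are down. The equilibrium measure is stationary for this dynamics too. We say that a site *holds* on an interval if it is up and has no legal ring there. Let $\theta(t)$ be the probability of holding on an interval of length $t$.

Fix the pinned spins. Let $L$ and $L^\circ$ be minus the generators of the three child branches, in the original and in the oriented model. Let $m$ be the indicator that at least two children are down. Then

$$\psi(t)=cp+b\,\langle e^{-t(L+qm)}1\rangle,\qquad\theta(t)=cp+b\,\langle e^{-t(L^\circ+m)}1\rangle,$$

where the brackets average over equilibrium and pinning. Every oriented move is allowed in the original model. As quadratic forms, therefore, $L\ge L^\circ$ and $L+qm\ge q(L^\circ+m)$. Comparing resolvents gives, for $s>0$,

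$$\int_0^\infty se^{-st}\psi(t)\,dt\le\int_0^\infty se^{-st}\theta(qt)\,dt.\tag{13}$$

Moreover, $\theta(\infty)=P_\infty$. Indeed, the limit of $e^{-t(L^\circ+m)}1$ is annihilated by $L^\circ+m$. It is thus unchanged by allowed flips and vanishes where $m=1$. If the root is not frozen, finitely many allowed flips lead to such a configuration.

For $f=\psi$ or $\theta$, let $X_1,X_2$ be independent with $\mathbb P(X_i>s)=f(s)$. The one-switch integral of [9] is

$$S_f(t)=\int_0^t[-f'(s)]\,[f(t-s)-f(t)]\,ds=\mathbb P(X_1\le t,\ X_2\le t,\ X_1+X_2>t).$$

It gives an exact lower bound,

$$W(f(t))\ge6b\,f(t)\,S_f(t).\tag{14}$$

To prove this for $\theta$, let the root be unpinned and up. Let one child hold on $[0,t]$, and let a second hold from time $0$ until its first legal ring, at $s\le t$. Let the third hold on $[s,t]$ but not on $[0,t]$. Two children are then up at all times, so the root holds. This event has probability $b\,\theta S_\theta$.

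The six assignments of roles are disjoint, because the third child stops holding before $s$, and the second does not hold from then until $t$. None of these histories is counted in $F(\theta)$, which proves (14). For $\psi$, replace "holds" by "stays up in its branch".

From now on write $\varepsilon=\varepsilon(\theta(t))$, assumed small, and $\ell=\ln(1/\varepsilon)$. Since $S_\theta(t)\ge[\theta(t/2)-\theta(t)]^2$, eq. (14) gives $\theta(t/2)-\theta(t)\le C\varepsilon^{3/2}$. This can be iterated as long as $\theta$ has increased by less than $\varepsilon$:

$$\theta(v)-\theta(t)\le C\varepsilon^{3/2}\ln(t/v)\qquad\text{for }1\le\ln(t/v)\le\varepsilon^{-1/2}/C.\tag{15}$$

Because $\theta(s)\ge pe^{-s}>0.7$ for $s\le1/10$, it follows that $\ln t\ge\varepsilon^{-1/2}/C$.

Finally, $\theta(s)-\theta(s+w)$ is the probability of holding on $[-s,0]$ but not on $[-s,w]$. It decreases with $s$, so

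$$\theta(s)-\theta(s+w)\le w/s.\tag{16}$$

### B. Histories with several switches

We now prove that (14) is asymptotically an equality in the oriented model:

$$W(\theta(t))\le6b\,\theta(t)S_\theta(t)+C\varepsilon^3/\ell.\tag{17}$$

The legal rings of a site cut $[0,t]$ into *gaps*. Given these rings and the trajectories of all its descendants, the values of the site on its gaps are independent, each being up with probability $p$.

Take a scale $v$ with $t\varepsilon^{9\ell^3}\le v\le t\varepsilon^{18}$. The bound on $\ln t$ ensures that $v\ge\varepsilon^{-4}$. A gap is *long* if its length is at least $2v$. A site *covers* a time if that time lies in a long gap on which the site is up. By (15),

$$\omega\equiv\theta(v)-\theta(t)\le C\varepsilon^{3/2}\ell^4.$$

**Step 1: one and two long gaps.** For given times in $[0,t]$, we claim:

(a) A site covers one given time without holding on $[0,t]$ with probability at most $2\omega$.

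(b) A site covers two given times with different gaps with probability at most $C(\omega^2+\varepsilon^3)$.

Covering $s$ implies holding on $[s-v,s]$ or on $[s,s+v]$, inside $[0,t]$. This proves (a).

For (b), take disjoint intervals $I,I'\subset[0,t]$ of length $v$, and let $K$ be the smallest interval containing both. It suffices to bound the probability $R$ of holding on $I$ and $I'$ but not on $K$. On this event the site is unpinned and has a legal ring between $I$ and $I'$. Two children are down at that ring, so at most one child holds on $K$.

Apart from an event of probability at most $2W(\theta(v))$, two children hold on $I$ and two hold on $I'$. We distinguish three cases.

- One child holds on $K$, and another holds on both $I$ and $I'$. The probability is at most $6\theta(|K|)[1-\theta(|K|)]R\le\frac32R$.
- One child holds on $K$, a second on $I$ and the third on $I'$. The probability is at most $6\omega^2$.
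- No child holds on $K$, and two hold on $I$. The probability is at most $3\omega^2$.

The site itself must be unpinned and up on two different gaps, which gives a factor $p^2(1-c)$. Thus

$$R\le\tfrac32p^2(1-c)R+9\omega^2+2W(\theta(v)).$$

The coefficient of $R$ is close to $5/6$, and $W(\theta(v))\le C\varepsilon^3$ by (15). This proves (b).

**Step 2: a random grid.** Put $w=v\varepsilon^{-8}$. Let $\Gamma\subset[0,t]$ be a grid of mesh $w$ with an independent uniform offset. Consider two sites with disjoint branches. We claim that the following event has probability $O(\varepsilon^4)$: the sites are simultaneously down for a total time at most $2v/q$, yet some point of $\Gamma$ is covered by neither.

Condition on their legal rings and on their values on long gaps. This fixes the set $D$ of times covered by neither site. The time within $D$ during which both are down has conditional mean at least $q^2|D|$. Changing the value on one short gap changes this time by at most the length of that gap inside $D$. By the Efron-Stein inequality, its variance is at most $4v|D|$.

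If $|D|>v\varepsilon^{-4}$, Chebyshev's inequality gives probability $O(\varepsilon^4)$. Otherwise $\Gamma$ meets $D$ with probability at most $|D|/w\le\varepsilon^4$. This proves the claim. Taking one site to be permanently down gives the same statement for a single site.

**Step 3: choice of scale.** Let $\alpha(v)\ge\theta(t)$ be the probability that a site is down for a total time at most $v$ in $[0,t]$. Put $v_k=t\varepsilon^{9k}$.

Use first the scale $v_2$, for which $\omega\le C\varepsilon^{3/2}\ell$. By Step 2, a site counted in $\alpha(v_2)$ covers the first and last grid points, except with probability $O(\varepsilon^4)$. It does so with one gap with probability at most $\theta(t-2w)$, and otherwise (b) applies. Using (16),

$$\alpha(v_2)-\theta(t)\le C\varepsilon^3\ell^2.\tag{18}$$

Since $\alpha$ is monotone, some $k$ with $3\le k\le\ell^3$ satisfies

$$\alpha(v_{k-1})-\alpha(v_k)\le C\varepsilon^3/\ell.\tag{19}$$

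From now on fix $v=v_k$, and write $\bar\alpha=\alpha(v_{k-1})$.

Call a site *full* if it covers all of $\Gamma$. For every offset,

$$\mathbb P(\text{full})\le\bar\alpha+O(\varepsilon^4).\tag{20}$$

Indeed, suppose a full site is down for longer than $v_{k-1}=w/\varepsilon$. It is then down somewhere in at least $1/\varepsilon-2$ grid cells. The grid points therefore lie in at least that many different gaps, all of them up. Given the rings, this has probability at most $p^{1/\varepsilon-2}$.

**Step 4: two sites that cover the grid together.** Fix $\Gamma$, with first point $\gamma_-$ and last point $\gamma_+$. Let $E$ be the event that two independent sites, neither of them full, together cover $\Gamma$. We claim that

$$\mathbb P(E)\le2S_\theta(t)+O(\varepsilon^4).\tag{21}$$

We use the following observation. Suppose one site has an event of type (a) and the other an event of type (b), where the times for one site may depend on the other site. Conditioning on the latter bounds the probability by $C\omega(\omega^2+\varepsilon^3)=O(\varepsilon^4)$.

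If one site covers both $\gamma_-$ and $\gamma_+$, it uses different gaps, since it is not full. The other site must cover the first grid point that it misses. The observation applies.

Otherwise, up to exchanging the sites, site 1 covers $\gamma_-$ with a gap $G_1$ and site 2 covers $\gamma_+$ with a gap $G_2$. Let $\gamma_1$ be the first grid point not covered by site 1. Let $\gamma_2$ be the last grid point outside $G_2$. Each $\gamma_i$ depends only on site $i$. There are three cases.

- If $\gamma_1\le\gamma_2$, site 2 covers $\gamma_1$ and $\gamma_+$ with different gaps, while site 1 has (a) at $\gamma_-$. The observation applies.
- If $\gamma_1>\gamma_2$ and $\gamma_2\notin G_1$, site 1 covers $\gamma_-$ and $\gamma_2$ with different gaps, while site 2 has (a) at $\gamma_+$. The observation applies again.
- In the remaining case, $G_1\cup G_2$ contains $\Gamma$.

In the last case, let $X_1$ be the holding time of site 1 forward from $\gamma_-$, and $X_2$ that of site 2 backward from $\gamma_+$. By stationarity both have tail $\theta$. They satisfy $X_1,X_2\le t$ and $X_1+X_2\ge t-3w$. By (16), the probability of this is at most $S_\theta(t)+Cw/t$. The two orders of the sites give (21).

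**Step 5: the recursion.** Consider an unpinned root and condition on its child branches. The root is up at each time with probability $p$. By Markov's inequality, it is down for a total time at most $v$ with probability at most $p/(1-v/t)$.

Let $M$ be the set of times at which at least two children are down. On $M$ the root is redrawn at rate one, so its down time within $M$ has mean $q|M|$ and variance at most $|M|$. If $|M|>2v/q$, this down time is at most $v$ with probability $O(1/v)=O(\varepsilon^4)$.

If $|M|\le2v/q$, Step 2 shows that every pair of children covers $\Gamma$, except on an event of probability $O(\varepsilon^4)$. Then one of the following occurs.

- At least two children are full.
- Exactly one child is full, and $E$ occurs for the other two.
- No child is full, $E$ occurs for children 1 and 2, and child 3 covers the first grid point missed by child 1.

The last case has probability at most $2\omega\,\mathbb P(E)=O(\varepsilon^4)$, since $S_\theta\le C\varepsilon^3$ by (14). Adding the pinned roots and using (20) and (21), we obtain

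$$\alpha(v)\le F(\bar\alpha)+6b\,\bar\alpha\,S_\theta(t)+O(\varepsilon^4).$$

By (19), $W(\bar\alpha)\le6b\bar\alpha S_\theta+C\varepsilon^3/\ell$. By (18) and $|W'|\le C\varepsilon^2$, we may replace $\bar\alpha$ by $\theta(t)$. This proves (17).

### C. Comparison with slowly varying profiles

We finish by comparing with upper and lower profiles in $\ln t$. A similar method was used for min-plus recursions in [16]. Constants may now depend on $\kappa$.

Fix a small $\eta>0$ and a regular level $u$. For $\beta=1\pm\eta$, define $U(y)$ by $Y(U(y))=\beta(y-y_0)$, for as long as $U\ge u$. Then

$$U'^2=3\beta^2W(U)/\pi^2.$$

Consider a time $t$ at which $\varepsilon=\varepsilon(U(\ln t))$ is small. By regularity, $|d\ln|U'|/dy|\le C\varepsilon^{1/2}$. Hence $U'$ is constant up to a factor $1+o(1)$ on $[\ln t-4\ell,\ln t]$.

Let $S^*$ be $S$ with both $X_i$ restricted to $(t\varepsilon^4,t]$. For the profile $f(s)=U(\ln s)$,

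$$S^*_f(t)\simeq U'^2\int_0^1\frac{-\ln(1-x)}{x}\,dx=\frac{\pi^2}{6}U'^2.$$

Since $6bf(t)\to2$, it follows that

$$6b\,f(t)S_f^*(t)\simeq\beta^2W(f(t)).\tag{22}$$

The condition $X_1+X_2>t$ is increasing in each variable. Therefore, if two decreasing functions agree at $t$ and are ordered on $[t\varepsilon^4,t]$, their values of $S^*$ are ordered in the same way. Also $S_\theta-S^*_\theta=O(\varepsilon^4)$, by (16).

Suppose that $\theta$ first meets a profile with $\beta=1-\eta$ from below at time $t$. Then (17) and (22) give $W\le(1-\eta)^2W+o(\varepsilon^3)$. If instead $\psi$ first meets a profile with $\beta=1+\eta$ from above, (14) and (22) give $W\ge(1+\eta)^2W-o(\varepsilon^3)$. Since $W\ge\kappa\varepsilon^3$, both contacts are impossible when $\varepsilon\le\varepsilon_1$, for some $\varepsilon_1(\eta,\kappa)>0$. It remains to place the profiles, with $\varepsilon(u)<\varepsilon_1$.

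*Lower bound.* Take $\beta=1+\eta$. Shift the profile so that it equals $\frac12+\varepsilon_1$ at $t=1/10$, and cap it at $0.7$ at earlier times. It lies below $\psi$ up to $t=1/10$, and no later contact is possible. Hence

$$\ln t(u)\ge Y(u)/(1+\eta)-C_\eta.$$

*Upper bound.* At the terminal point $\theta(\infty)=\frac12$, so we can choose $y_0$ with $\theta(e^{y_0})<\frac12+\varepsilon_1$. This remains true for nearby parameters, because at a fixed time the root depends on almost surely finitely many sites. Take $\beta=1-\eta$, with the profile infinite for $y\le y_0$. Any first contact would occur below $\frac12+\varepsilon_1$, which is impossible. Thus $\theta(t)\le u$ when $\ln t=y_0+Y(u)/(1-\eta)$.

To transfer this bound to $\psi$, put $\varepsilon=\varepsilon(u)$ and use (13) with $s=1/(\varepsilon^2t)$. The left-hand side is at least $(1-e^{-1/\varepsilon^2})\psi(t)$. Splitting the right-hand side at time $\varepsilon^4t$ bounds it by $\theta(q\varepsilon^4t)+\varepsilon^2$. Therefore

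$$\psi(t)\le\theta(q\varepsilon^4t)+2\varepsilon^2.$$

The level $u-2\varepsilon^2$ is regular with constant $\kappa/2$, and $Y(u-2\varepsilon^2)=Y(u)+o(1)$. Applying the bound on $\theta$ at this level gives

$$\ln t(u)\le Y(u)/(1-\eta)+4\ell+C_\eta.$$

Finally, $Y(u)\ge\varepsilon^{-1/2}/C\gg\ell$. Letting $\varepsilon\to0$ and then $\eta\to0$ proves Theorem 1. ∎
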